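\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{summary}[theorem]{Summary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\be}{\begin{enumerate}[\upshape(i)]}
\newcommand{\ee}{\end{enumerate}}
\newcommand{\cs}{\mathscr S}
\newcommand{\ct}{\mathscr T}
\newcommand{\cu}{\mathscr U}
\newcommand{\cv}{\mathscr V}
\newcommand{\cm}{\mathscr M}
\newcommand{\cn}{\mathscr N}
\newcommand{\cp}{\mathscr P}
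\newcommand{\hm}{\widehat{\mathscr M}}
\newcommand{\hn}{\widehat{\mathscr N}}
\newcommand{\om}{\overline{\mathscr M}}
\newcommand{\fl}{\mathfrak L}
\newcommand{\fs}{\mathfrak S}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\T}{\Sigma}
\newcommand{\Tm}{\Sigma^{-1}}
\newcommand{\ph}{\varphi}
\newcommand{\D}{\mathbf D}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ab}{\mathrm{Ab}}
\newcommand{\colim}{\varinjlim}
\newcommand{\clim}{\varprojlim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\smd}{smd}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Adequate metrics]{Adequate metrics on triangulated categories, and a criterion for the involutivity of Neeman's completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neeman's completion takes a triangulated category $\cs$ with a good metric to another one, $\cs^\vee=\fs(\cs)\op$. He asked when this passage is an involution, and proved that, up to direct summands, it is one for excellent metrics. Excellence imposes two uniform bounds.

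We remove both bounds. For the resulting class of adequate metrics, $\cs$ embeds in $\cs^{\vee\vee}$, the category $\cs^\vee$ is involutive, and $\cs$ is involutive up to summands exactly when a representability condition holds. Conversely, adequacy is necessary as soon as the balls of the metric are closed in a weak sense. For such metrics, which include all very good ones, this gives a necessary and sufficient condition for involutivity.

We end with examples. One of them shows that the converse is false for general good metrics.
\end{abstract}

\subjclass[2020]{Primary 18G80}
\keywords{Triangulated categories, metrics, completions, $t$-structures}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

For a coherent ring, Rickard's theory \cite{Ric} ties the perfect complexes to the bounded derived category of finitely presented modules. Neeman \cite{N18} explained this by exhibiting each of the two categories as a metric completion of the other, and in \cite{N25} he asked which metrics behave in this way. The present article takes up that question. We begin with the construction.

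\begin{reminder}
Let $\cs$ be an essentially small triangulated category. A \emph{good metric} on $\cs$ is a sequence of full additive subcategories $\cm_n$, $n\geq1$, called balls, such that
\[
\cm_n*\cm_n=\cm_n,\qquad \Tm\cm_{n+1}\cup\cm_{n+1}\cup\T\cm_{n+1}\subset\cm_n .
\]
We call a morphism \emph{$m$-short} if its cone $c$ satisfies $c,\Tm c\in\cm_m$. This notion is self-dual. A sequence $x_1\to x_2\to\cdots$ is \emph{Cauchy} if, for every $m$, the maps $x_k\to x_l$ are $m$-short for $l\geq k\gg0$.

Regard $\cs$ as a full subcategory of $\text{Mod-}\cs$ through the Yoneda embedding. The category $\fl(\cs)\subset\text{Mod-}\cs$ consists of the colimits of Cauchy sequences, and a Cauchy sequence with colimit $X$ will be called a \emph{presentation} of $X$. The category $\fs(\cs)$ consists of the objects of $\fl(\cs)$ lying in $\cm_n^\perp$ for some $n$. It is triangulated by \cite{N18}. By \cite[Lemma~1.6]{N25} it has a good metric, whose ball $\cn_n$ consists of the objects with a presentation contained in $\cm_n$.
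\end{reminder}

Write $\cs^\vee=\fs(\cs)\op$, with the metric $\{\cn_n\op\}$, and let $\hm_n$ be the balls of $\cs^{\vee\vee}$. The objects of $\cs^{\vee\vee}$ are functors $\fs(\cs)\to\ab$. Each $s\in\cs$ also defines such a functor, namely
\[
\Psi(s)=\Hom(s,-)\big|_{\fs(\cs)} .
\]

\begin{defin}
The metric is \emph{almost involutive} if
\be
\item $\Psi$ is a fully faithful triangulated functor $\cs\to\cs^{\vee\vee}$, with $\Psi(\cm_n)\subset\hm_n$ for all $n$;
\item every object of $\cs^{\vee\vee}$ is a direct summand of an object of $\Psi(\cs)$, and every object of $\hm_n$ is a direct summand of an object of $\Psi(\cm_n)$.
\ee
It is \emph{involutive} if, moreover, $\Psi$ is an equivalence taking each $\cm_n$ onto $\hm_n$.
\end{defin}

In these terms \cite[Problem~0.8]{N25} reads as follows.

\begin{problem}\label{problem}
Determine the good metrics that are almost involutive.
\end{problem}

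\begin{summary}
Neeman gives a sufficient condition. Call a morphism $s\to X$, with $s\in\cs$ and $X\in\fl(\cs)$, an \emph{$m$-approximation} if $X$ has a presentation $x_*$ for which the induced maps $s\to x_k$ are $m$-short for $k\gg0$. Up to changing $m$ by one, these are the type-$m$ morphisms of \cite{N25}. Consider the conditions:
\begin{enumerate}
\item[(E1)] $\cs=\bigcup_n{}^\perp\cm_n$.
\item[(E2)] For every $m$ there is an $n$ such that every $s\in\cs$ fits in a triangle $e\to s\to d$ with $e\in{}^\perp\cm_n$ and $d\in\cm_m$.
\item[(E3)] For every $m$ there is an $n$ such that every $s\in\cs$ has an $m$-approximation $s\to X$ with $X\in\fs(\cs)\cap\cm_n^\perp$.
\end{enumerate}
The metric is \emph{very good} if it satisfies (E1) and (E2), and \emph{excellent} if it satisfies all three. The main theorem of \cite{N25}, Theorem~0.9 there, says that an excellent metric is almost involutive, and that $\cs^\vee$ is then excellent and involutive.
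\end{summary}

In (E2) and (E3) a single $n$ must serve for all objects. If $n$ is allowed to depend on $s$, then (E2) follows from (E1), and we are left with the first notion below.

\begin{defin}\label{def-adequate}
A good metric is \emph{adequate} if it satisfies (E1) and
\begin{enumerate}
\item[(A)] For every $m$, every $s\in\cs$ has an $m$-approximation $s\to X$ with $X\in\fs(\cs)$.
\end{enumerate}
A \emph{Cauchy net} is a diagram $\lambda\mapsto s_\lambda$ in $\cs$, indexed by a small cofiltered category, with the following property: for every $m$ there is an index $\lambda(m)$ such that each arrow $\mu\to\lambda(m)$ induces an $m$-short morphism. The \emph{functor of the net} is
\[
\colim\Hom(s_\lambda,-):\cs\longrightarrow\ab .
\]
The metric is \emph{pro-complete} if every such functor which vanishes on some $\cm_n$ is a direct summand of $\Hom(s,-)$ for some $s\in\cs$.
\end{defin}

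\begin{theorem}\label{thmA}
Let $\cs$ be a triangulated category with an adequate metric.
\be
\item $\Psi:\cs\to\cs^{\vee\vee}$ is fully faithful and triangulated, and $\Psi(\cm_n)\subset\hm_n$. If $\Psi(s)\in\hm_n$, then $s$ is a direct summand of an object of $\cm_n$.
\item The metric on $\cs^\vee$ is adequate and involutive.
\item The metric on $\cs$ is almost involutive if and only if it is pro-complete. This is the case whenever it is very good.
\ee
\end{theorem}

Thus the iteration of $\cs\mapsto\cs^\vee$ is two-periodic after one step, even when $\cs^{\vee\vee}$ is much larger than the idempotent completion of $\cs$.

\begin{remark}
The proof in \cite{N25} rests on an equivalence $\fl(\cs)\op\cong\fl(\cs^\vee)$. For adequate metrics the functor in question need not even be faithful; see Example~\ref{ex-ring}. Our replacement for it is Lemma~\ref{key}, which approximates objects of $\cs^{\vee\vee}$ by objects of $\cs$. We do keep Neeman's idea of assembling approximations into a Cauchy inverse sequence. As in \cite{N25}, no enhancement is used.
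\end{remark}

To state the converse we need two more terms.

\begin{defin}\label{def-closed}
An almost involutive metric is \emph{continuous} if convergent sequences remain convergent on the dual side. Precisely: if $x_*$ is a presentation of $X\in\fs(\cs)$ and $m\geq1$, then for $k\gg0$ the morphism $x_k\to X$, read in the opposite direction, is an $m$-approximation for $\cs^\vee$.

For any good metric, let $\om_n$ consist of the objects $e\in\cs$ with
\[
\Hom\big(\cs\cap{}^\perp\cm_n,\,e\big)=0=\Hom\big(e,\,\fs(\cs)\cap\cm_n^\perp\big).
\]
The metric is \emph{closed} if for every $m$ there is an $n$ such that each object of $\om_n$ is a direct summand of an object of $\cm_m$.
\end{defin}

Closedness is a mild condition. It follows from either one of (E2) and (E3). It also holds whenever the balls are defined by orthogonality in $\cs$, for instance by a $t$-structure or a co-$t$-structure. See Lemma~\ref{closed}.

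\begin{theorem}\label{thmB}
For an arbitrary good metric, the following are equivalent.
\be
\item It is adequate and pro-complete.
\item It is almost involutive and continuous.
\ee
Consequently, or by the same proof:
\begin{enumerate}[\upshape(a)]
\item A closed metric is almost involutive if and only if it is adequate and pro-complete.
\item A very good metric is almost involutive if and only if it satisfies \textup{(A)}.
\end{enumerate}
\end{theorem}

One would like to delete the word ``closed'' from (a). This is impossible.

\begin{theorem}\label{thmC}
There is a triangulated category with an involutive good metric that is not adequate.
\end{theorem}

Problem~\ref{problem} is therefore solved for closed metrics, and for all metrics if continuity is made part of the requirement. For the remaining, discontinuous involutions we have only the necessary condition of Remark~\ref{closure}.

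\begin{example}
Let $\ct$ be a weakly approximable triangulated category with compact generator $G$, and give $\ct^c$ the metric $\ct^c\cap\ct^{\leq-n}$. Neeman proved involutivity when $\ct$ is coherent. Proposition~\ref{wa} shows that the metric is involutive \emph{if and only if}, for every $m$, there is a morphism $G\to X$ with $X\in\ct^b_c$ and with cone in $\ct^{\leq-m}$.

This holds trivially if $G$ is bounded. Hence, on every quasicompact quasiseparated scheme and over every ring, the perfect complexes and the bounded pseudocoherent complexes are each other's completions.
\end{example}

\begin{remark}
As far as we know, excellence has remained the only general sufficient condition for involutivity; excellent metrics are the tool used in the sequel \cite{CNS26}. Some related results do avoid coherence. For an arbitrary ring, Jasso, Krause and Schroll \cite{JKS} describe the perfect complexes intrinsically among the bounded pseudocoherent ones, and note that they arise as a metric completion. Canonaco, Neeman and Stellari \cite{CNS24} recognize $\ct^c$ inside $\ct^b_c$ when $\ct^c\subset\ct^b_c$ and ${}^\perp(\ct^b_c)\cap\ct^-_c=\{0\}$. Their problem differs from ours in that no metric is given in advance.
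\end{remark}

Theorem~\ref{thmA} is proved in Sections~\ref{S2}--\ref{S4}, and Theorem~\ref{thmB} in Section~\ref{S5}. Section~\ref{S6} contains examples, and Section~\ref{S7} proves Theorem~\ref{thmC}.

\section{Short morphisms and approximations}\label{S1}

In this section the good metric on $\cs$ is arbitrary. We write $\smd\cm_n$ for the class of direct summands, in $\cs$, of objects of $\cm_n$.

\begin{reminder}\label{facts}
We will use the following results. The first two are from \cite[Section~2]{N18}, and the third is from \cite[Section~3]{N18} and \cite[Lemma~5.7]{N25}.
\be
\item Let $a_*$ and $b_*$ be presentations of $A$ and $B$. After passing to subsequences, any morphism $A\to B$ is the colimit of a map $a_*\to b_*$, and this map extends to a Cauchy sequence of distinguished triangles.
\item If two terms of the colimit of a Cauchy sequence of distinguished triangles lie in $\fs(\cs)$, then so does the third. The colimits arising in this way are the distinguished triangles of $\fs(\cs)$.
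\item Suppose $\ct$ has coproducts and $\cs$ is a triangulated subcategory of $\ct^c$. Consider the homotopy colimits in $\ct$ of Cauchy sequences, and among them those lying in some $\cm_n^\perp$. The functor $X\mapsto\Hom(-,X)|_\cs$ is a triangle equivalence from this subcategory to $\fs(\cs)$. The ball $\cn_n$ corresponds to the objects which are homotopy colimits of Cauchy sequences in $\cm_n$.
\ee
\end{reminder}

\begin{lemma}\label{short}
The following hold in $\cs$.
\be
\item A composite of $m$-short morphisms is $m$-short. If $gf$ is $m$-short and one of $f,g$ is $(m+1)$-short, then the other is $m$-short.
\item If $a\to b$ is $m$-short, then $a\in\cm_m$ if and only if $b\in\cm_m$.
\item A homological or cohomological functor vanishing on $\cm_m$ inverts the $m$-short morphisms.
\item If $c\in\smd\cm_{m+1}$, then $c\oplus\T c\in\cm_m$.
\ee
\end{lemma}

\begin{proof}
The subcategories $\cm_m\cap\T\cm_m$ form a good metric, so (i) follows from the octahedral axiom. Parts (ii) and (iii) are immediate. For (iv), suppose $c\oplus c'\in\cm_{m+1}$. The endomorphism $0\oplus1$ of this object has cone $c\oplus\T c$, which therefore lies in $\cm_{m+1}*\T\cm_{m+1}\subset\cm_m$.
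\end{proof}

\begin{remark}\label{relative}
Let $x_*$ be a presentation of $X$. A morphism $s\to X$ lifts to $s\to x_k$ for $k\gg0$, and any two lifts eventually agree. We say that $s\to X$ is \emph{$m$-short relative to $x_*$} if the lifts are $m$-short for $k\gg0$. For example, $x_l\to X$ has this property for $l\gg0$.

Lemma~\ref{short}(i) extends at once to composites $s'\to s\to X$, with the shortness of maps to $X$ measured relative to one fixed presentation.
\end{remark}

The first two parts of the next lemma are a variant of \cite[Corollary~2.10]{N25}.

\begin{lemma}\label{approx}
Let $\ph:s\to X$ be an $m$-approximation.
\be
\item $\Hom(t,\ph)$ is bijective for $t\in\cs\cap{}^\perp\cm_m$.
\item $\Hom(\ph,Z)$ is bijective for $Z\in\fs(\cs)\cap\cm_m^\perp$.
\item If $s\in\cm_m$ and $X\in\fs(\cs)$, then $X\in\cn_m$.
\item Suppose $\ph=\gamma\ph'$, where $\ph':s\to X'$ is an $(m+1)$-approximation and $X,X'\in\fs(\cs)$. Then $\gamma$ is $m$-short in $\fs(\cs)$.
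\ee
\end{lemma}

\begin{proof}
Let $\ph$ be $m$-short relative to $x_*$. We have
\[
\Hom(t,X)=\colim\Hom(t,x_k),\qquad \Hom(X,Z)=\clim\Hom(x_k,Z),
\]
and $Z$ is cohomological, being a filtered colimit of representables. Thus (i) and (ii) follow from Lemma~\ref{short}(iii), and (iii) follows from Lemma~\ref{short}(ii).

For (iv), let $\ph'$ be $(m+1)$-short relative to $x'_*$. After passing to subsequences, $\gamma$ is the colimit of the first map in a Cauchy sequence of triangles $x'_*\to x_*\to c_*\to\T x'_*$. The composites $s\to x'_k\to x_k$ lift $\ph$. By Lemma~\ref{short}(i) we get $c_k,\Tm c_k\in\cm_m$ for $k\gg0$. By Reminder~\ref{facts}(ii), the cone of $\gamma$ is $\colim c_k$.
\end{proof}

\begin{notation}\label{nota}
Put $\cv=\fs(\cs)$ and $\cu=\cs^{\vee\vee}$. We regard $\cv$, $\cu$ and $\fl(\cs^\vee)\op$ as full subcategories of the opposite of the category of additive functors $\cv\to\ab$. Thus $\Hom(u,X)$ is the value of the functor $u$ at $X\in\cv$, and $\Hom(\Psi s,X)=\Hom(s,X)$.

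An object $u\in\fl(\cs^\vee)\op$ is presented by a \emph{Cauchy tower} $\cdots\to g_2\to g_1$ in $\cv$, and
\[
\Hom(u,X)=\colim\Hom(g_j,X),\qquad\Hom(u',u)=\clim\Hom(u',g_j).
\]
It lies in $\cu$ when $\Hom(u,\cn_n)=0$ for some $n$. We call $u\to X$ an \emph{$m$-coapproximation} if it is an $m$-approximation for $\cs^\vee$. This means that, for some tower presenting $u$, the induced maps $g_j\to X$ are $m$-short for $j\gg0$.

Using presentations one sees, for $Z\in\cv$, $t\in\cs$ and $u\in\cu$, that
\begin{equation}\label{perp}
\begin{aligned}
\Hom(\cm_n,Z)=0&\ \Longrightarrow\ \Hom(\cn_n,Z)=0,\\
\Hom(t,\cm_n)=0&\ \Longrightarrow\ \Hom(t,\cn_n)=0,\\
\Hom(u,\cn_n)=0&\ \Longrightarrow\ \Hom(u,\hm_n)=0.
\end{aligned}
\end{equation}
In particular $\cs^\vee$ and $\cu$ always satisfy (E1).
\end{notation}

Lemma~\ref{approx}, applied to $\cs^\vee$, becomes the following.

\begin{lemma}\label{coapprox}
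Let $\ph:u\to X$ be an $m$-coapproximation.
\be
\item $\Hom(\ph,Z)$ is bijective for $Z\in\cv\cap\cn_m^\perp$.
\item $\Hom(u',\ph)$ is bijective for $u'\in\cu\cap{}^\perp\cn_m$.
\item Suppose $\ph=\ph'\beta$, where $\ph':u'\to X$ is an $(m+1)$-coapproximation and $u,u'\in\cu$. Then $\beta$ is $m$-short in $\cu$.\qed
\ee
\end{lemma}

\section{Adequate metrics and the embedding $\Psi:\cs\to\cs^{\vee\vee}$}\label{S2}

We start with the tower construction of \cite[Lemma~2.11]{N25}. For objects of $\cs$ it needs no uniformity.

\begin{lemma}\label{tower}
Assume \textup{(A)}. For every $s\in\cs$, the functor $\Psi(s)$ is presented by a Cauchy tower $X_*$ such that $s\to X_j$ is a $j$-approximation. If $s\in\cm_\ell$, then $X_j\in\cn_\ell$ for $j\geq\ell$. Moreover, every $m$-approximation $s\to X$ with $X\in\cv$ is an $m$-coapproximation.
\end{lemma}

\begin{proof}
Start with any $m$-approximation $s\to X=X_1$ with $X\in\cv$, and put $m_1=m$. Given $m_j$ and $X_j$, choose $m_{j+1}>m_j$ with $X_j\in\cm_{m_{j+1}}^\perp$, and then an $m_{j+1}$-approximation $s\to X_{j+1}$ with $X_{j+1}\in\cv$.

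By Lemma~\ref{approx}(ii) there is a unique morphism $X_{j+1}\to X_j$ under $s$, and by Lemma~\ref{approx}(iv) it is $m_j$-short. Hence the tower is Cauchy and all the maps $X_j\to X$ are $m$-short. For $Z\in\cv$ the map $\Hom(X_j,Z)\to\Hom(s,Z)$ is bijective for $j\gg0$, so the tower presents $\Psi(s)$. The assertion about $\cn_\ell$ is Lemma~\ref{approx}(iii).
\end{proof}

\begin{prop}\label{embed}
If the metric is adequate, then $\Psi$ is a fully faithful triangulated functor $\cs\to\cu$, and $\Psi(\cm_\ell)\subset\hm_\ell$.
\end{prop}

\begin{proof}
Lemma~\ref{tower}, (E1) and \eqref{perp} give $\Psi(\cs)\subset\cu$ and $\Psi(\cm_\ell)\subset\hm_\ell$. With $X_*$ the tower of $s$, Lemma~\ref{approx}(i) and (E1) give
\[
\Hom(\Psi t,\Psi s)=\clim\Hom(t,X_j)=\Hom(t,s).
\]
The functor $\Psi$ commutes with $\T$ by construction.

Let $a\to b\to c\to\T a$ be distinguished in $\cs$, and choose $n$ with $a,b,c\in{}^\perp\cm_n$. Complete $\Psi a\to\Psi b$ to a distinguished triangle
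\[
\Psi a\longrightarrow\Psi b\longrightarrow u\longrightarrow\T\Psi a
\]
in $\cu$. It is presented by a Cauchy tower of distinguished triangles of $\cv$. Choose a term $A\to B\to C\to\T A$ of the tower so far out that the four vertical maps to it are $n$-coapproximations.

This term is in turn the colimit of distinguished triangles $a_k\to b_k\to c_k\to\T a_k$ of $\cs$. For $k\gg0$ the maps $a\to A$ and $b\to B$ lift to a commutative square from $a\to b$ to $a_k\to b_k$. Axiom TR3 then yields a map $c\to c_k\to C$ that completes them to a morphism of triangles.

By Lemma~\ref{coapprox}(ii), the map $c\to C$ lifts to $\theta:\Psi c\to u$. The triple $(1,1,\theta)$ is a morphism of triangles: the two identities required hold after composing with $u\to C$ and $\T\Psi a\to\T A$ respectively, and Lemma~\ref{coapprox}(ii) allows us to cancel these maps. For $Z\in\cv$, the functor $\Hom(-,Z)$ takes both triangles to long exact sequences. For the first this is because $Z$ is cohomological on $\cs$, and for the second because filtered colimits are exact. By the five lemma $\theta$ is an isomorphism.
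\end{proof}

\emph{Until the end of Section~\ref{S4} the metric is adequate, and we identify $\cs$ with its image in $\cu$.} The next lemma drives the rest of the argument.

\begin{lemma}\label{key}
Let $\xi:u\to t$ be a morphism with $u\in\cu$ and $t\in\cs$, and let $m\geq1$. Then $\xi$ factors as
\[
u\xrightarrow{\ \beta\ }b\xrightarrow{\ f\ }t,
\]
with $b\in\cs$ and with $\beta$ $m$-short in $\cu$. If $u\in\hm_\ell$, we may take $b\in\cm_\ell$.
\end{lemma}

\begin{proof}
Choose $p>m$ with $\Hom(u,\cn_p)=0$, and a tower $g_*$ presenting $u$. If $u\in\hm_\ell$, take $p\geq\ell$ and take $g_*$ in $\cn_\ell$. By (A) there is a morphism $t\to X$, with $X\in\cv$, that is $p$-short relative to a presentation $x_*$.

Let $g=g_j$ with $j$ so large that $u\to g$ is a $p$-coapproximation and $u\to t\to X$ factors as $u\to g\to X$. A late term of a presentation of $g$ provides a $p$-approximation $b'\to g$. If $g\in\cn_\ell$, we take $b'\in\cm_\ell$.

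Now choose $k$ so large that $t\to x_k$ is $p$-short and $b'\to g\to X$ lifts to $b'\to x_k$. Let $c$ be the cone of $t\to x_k$, and complete the composite $b'\to x_k\to c$ to a triangle
\[
b\longrightarrow b'\longrightarrow c\longrightarrow\T b .
\]
Then $b\to b'$ is $p$-short. In particular $b\in\cm_\ell$ if $u\in\hm_\ell$. The composite $b\to x_k\to c$ vanishes, so $b\to x_k$ factors through a map $f:b\to t$. By construction the composites $b\to t\to X$ and $b\to g\to X$ agree.

The map $b\to g$ is a $p$-approximation, hence a $p$-coapproximation by Lemma~\ref{tower}. By Lemma~\ref{coapprox}(ii) the map $u\to g$ lifts to $\beta:u\to b$, and by Lemma~\ref{coapprox}(iii) $\beta$ is $(p-1)$-short. Finally, $f\beta$ and $\xi$ have the same composite with $t\to X$. As $t\to X$ is also a $p$-coapproximation, Lemma~\ref{coapprox}(ii) gives $f\beta=\xi$.
\end{proof}

\begin{corollary}\label{balls}
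If $u\in\hm_\ell$ is a direct summand of an object of $\cs$, then it is a direct summand of an object of $\cm_\ell$. In particular $\cs\cap\hm_\ell\subset\smd\cm_\ell$.
\end{corollary}

\begin{proof}
A split monomorphism $u\to t$ factors through $\cm_\ell$ by Lemma~\ref{key}.
\end{proof}

This proves Theorem~\ref{thmA}(i).

\section{The involutivity of $\cs^\vee$}\label{S3}

\begin{lemma}
The metric on $\cs^\vee$ is adequate.
\end{lemma}

\begin{proof}
Condition (E1) was noted in Notation~\ref{nota}. Let $x_*$ be a presentation of $X\in\cv$. For $k\gg0$ the map $x_k\to X$ is an $m$-approximation, hence an $m$-coapproximation by Lemma~\ref{tower}. Since $x_k\in\cu$, this is (A) for $\cs^\vee$.
\end{proof}

Write $\hn_\ell$ for the balls of $\fs(\cu)$. Proposition~\ref{embed}, applied to $\cs^\vee$, says that
\[
\Psi':\cv\longrightarrow\fs(\cu),\qquad X\longmapsto\Hom(-,X)\big|_\cu
\]
is fully faithful and triangulated, and takes $\cn_\ell$ into $\hn_\ell$. Theorem~\ref{thmA}(ii) is therefore reduced to the following.

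\begin{prop}
Every $Z\in\fs(\cu)$ is isomorphic to $\Psi'(X)$ for some $X\in\cv$. If $Z\in\hn_\ell$, then $X$ may be taken in $\cn_\ell$.
\end{prop}

\begin{proof}
Choose a presentation $u_*$ of $Z$, and an $n$ with $Z\in\hm_n^\perp$. If $Z\in\hn_\ell$, take $u_*$ in $\hm_\ell$ and $n\geq\ell$. Lemma~\ref{short}(iii) and Remark~\ref{relative} give:
\begin{enumerate}
\item[$(*)$] Let $i\geq n$. If $u_k\to Z$ is $i$-short relative to $u_*$, and $u_k\to s$ is $(i+1)$-short in $\cu$, then $u_k\to Z$ extends to a map $s\to Z$ which is $i$-short relative to $u_*$.
\end{enumerate}
We construct a sequence $s_n\to s_{n+1}\to\cdots$ in $\cs$, with compatible maps $\zeta_i:s_i\to Z$, such that $s_i\to s_{i+1}$ is $i$-short in $\cs$ and $\zeta_i$ is $(i+1)$-short relative to $u_*$.

To begin, take $k$ large and apply Lemma~\ref{key} with $t=0$. It gives an $(n+2)$-short map $u_k\to s_n$, with $s_n\in\cm_\ell$ if $Z\in\hn_\ell$. Then $(*)$ provides $\zeta_n$.

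Suppose $\zeta_i$ has been constructed. Choose $k$ so large that $\zeta_i$ lifts to an $(i+1)$-short map $s_i\to u_k$, and that $u_k\to Z$ is $(i+2)$-short relative to $u_*$. In the triangle
\[
s_i\longrightarrow u_k\longrightarrow c\longrightarrow\T s_i
\]
we have $c\in\hm_{i+1}$. By Lemma~\ref{key} the last map factors as $c\to b\to\T s_i$, where $b\in\cm_{i+1}$ and $c\to b$ is $(i+3)$-short. Form in $\cs$ the triangle
\[
s_i\longrightarrow s_{i+1}\longrightarrow b\longrightarrow\T s_i .
\]
Its first map is $i$-short in $\cs$. The octahedral axiom for $\Tm c\to\Tm b\to s_i$ gives a map $u_k\to s_{i+1}$ under $s_i$ whose cone is that of $c\to b$. This map is therefore $(i+3)$-short, and $(*)$ provides $\zeta_{i+1}$.

The sequence $s_*$ is Cauchy in $\cs$. Let $X\in\fl(\cs)$ be its colimit. Since $\cu$ satisfies (E1), Lemma~\ref{approx}(i) for $\cu$ shows that, for each $u\in\cu$,
\[
\Hom(u,s_i)\longrightarrow\Hom(u,Z)
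\]
is bijective for $i\gg0$. Taking $u\in\cs$ gives $X\cong Z|_\cs$. Hence $X$ vanishes on $\cm_n$, and $X\in\cv$. If $Z\in\hn_\ell$, all the $s_i$ lie in $\cm_\ell$ by Lemma~\ref{short}(ii), and so $X\in\cn_\ell$.

Finally $s_i\to X$ is an $i$-approximation, hence an $i$-coapproximation. So $\Hom(u,s_i)\to\Hom(u,X)$ is also bijective for $i\gg0$. Thus $Z$ and $\Psi'(X)$ are both isomorphic to $\colim\Hom(-,s_i)|_\cu$.
\end{proof}

\section{The category $\cs^{\vee\vee}$ as a category of functors on $\cs$}\label{S4}

For $u\in\cu$ put $H_u=\Hom(u,-)|_\cs$. By \eqref{perp} this functor vanishes on some $\cm_n$. The next two lemmas describe $\cu$, up to direct summands, without reference to $\fs(\cs)$.

\begin{lemma}\label{nets1}
The contravariant functor $u\mapsto H_u$ is fully faithful. For every $u\in\cu$, the functor $H_{u\oplus\T u}$ is the functor of a Cauchy net.
\end{lemma}

\begin{proof}
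Let $I$ be the category of pairs $(m,\beta)$, where $\beta:u\to b$ is $m$-short in $\cu$ and $b\in\cs$. There are arrows $(m',\beta')\to(m,\beta)$ only if $m'\geq m$, and they are then the morphisms $b'\to b$ under $u$.

Lemma~\ref{key} shows that every $u\to t$ factors through an object of $I$. Taking $t=b\oplus b'$, we see that any two objects of $I$ receive arrows from a third. Next suppose $f:b\to t$ satisfies $f\beta=0$. Then $\beta$ factors through the fibre of $f$, which lies in $\cs$. Applying Lemma~\ref{key} to this factorization gives an arrow $b'\to b$ of $I$ whose composite with $f$ vanishes. These facts show that $I$ is cofiltered and that
\[
H_u=\colim\nolimits_I\Hom(b,-).
\]

The natural transformations $H_u\to H_v$ therefore form the group $\clim_I\Hom(v,b)$. Once $m$ is so large that $v\in{}^\perp\hm_m$, the map $\Hom(v,u)\to\Hom(v,b)$ is bijective. This proves full faithfulness.

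Consider an arrow of $I$ with target $(m+2,\beta)$. By Lemma~\ref{short}(i) the morphism $b'\to b$ is $(m+1)$-short in $\cu$. By Corollary~\ref{balls} its cone $c$ has $c,\Tm c\in\smd\cm_{m+1}$. Lemma~\ref{short}(iv) now shows that $b'\oplus\T b'\to b\oplus\T b$ is $m$-short in $\cs$. So the objects $b\oplus\T b$ form a Cauchy net, whose functor is $H_{u\oplus\T u}$.
\end{proof}

\begin{lemma}\label{nets2}
If the functor $H$ of a Cauchy net $(s_\lambda)$ vanishes on $\cm_n$, then $H\cong H_u$ for some $u\in\cu$.
\end{lemma}

\begin{proof}
Define a functor $u$ on $\cv$ by $u(Z)=\colim\Hom(s_\lambda,Z)$. If $z_*$ presents $Z$, then $u(Z)=\colim H(z_k)$. Hence $u$ vanishes on $\cn_n$.

Choose indices $\cdots\to\lambda_2\to\lambda_1$ such that $\lambda_i$ maps to $\lambda(i+1)$, and put $s_i=s_{\lambda_i}$. Every arrow $\mu\to\lambda_i$ induces an $i$-short morphism. Therefore $\Hom(s_i,Z)\to u(Z)$ is bijective for $Z\in\cv\cap\cm_i^\perp$.

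Choose inductively $m_i$-approximations $s_i\to X_i$, with $m_i\geq i$ and $X_i\in\cv\cap\cm_{m_{i+1}}^\perp$. The composite $s_{i+1}\to s_i\to X_i$ is an $i$-approximation. By Lemma~\ref{approx} it factors through an $i$-short map $X_{i+1}\to X_i$. For $Z\in\cv$ and $i\gg0$ we have compatible bijections
\[
\Hom(X_i,Z)\cong\Hom(s_i,Z)\cong u(Z).
\]
So the Cauchy tower $X_*$ presents $u$, and $u\in\cu$.

The definition of $u$ provides compatible maps $u\to s_\lambda$, and hence a natural transformation $H\to H_u$. Given $t\in\cs$, choose an $n$-approximation $t\to Z$ with $Z\in\cv$. The map $H_u(t)\to u(Z)$ is bijective by Lemmas~\ref{tower} and \ref{coapprox}(ii). The composite $H(t)\to H_u(t)\to u(Z)=\colim H(z_k)$ is bijective by Lemma~\ref{short}(iii). Hence $H(t)\cong H_u(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}\textup{(iii)}]
By Proposition~\ref{embed} and Corollary~\ref{balls}, the metric is almost involutive if and only if every $u\in\cu$ is a direct summand of an object of $\cs$. By Lemmas~\ref{nets1} and \ref{nets2}, this is equivalent to pro-completeness.

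Suppose now that (E2) holds. We use a retraction argument modelled on that of \cite[Theorem~4.6]{N25}. Let $u\in\cu\cap{}^\perp\hm_m$, and let $n\geq m$ be an integer supplied by (E2) for $m+1$. Lemma~\ref{key} gives an $n$-short map $u\to s$ with $s\in\cs$. Condition (E2) gives an $m$-short map $e\to s$ with $e\in{}^\perp\cm_n$, and $e\in{}^\perp\hm_n$ by \eqref{perp}.

Each of the two maps to $s$ therefore lifts through the other, and we obtain $u\to e\to u$ over $s$. Since $\Hom(u,u)\to\Hom(u,s)$ is injective, the composite is the identity.
\end{proof}

\section{The necessity of adequacy}\label{S5}

The good metric is once again arbitrary. We first check the examples of closed metrics promised in the introduction.

\begin{lemma}\label{closed}
A good metric is closed if it satisfies \textup{(E2)} or \textup{(E3)}, or if each ball has the form $\cp^\perp$ or ${}^\perp\cp$ for some $\cp\subset\cs$.
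\end{lemma}

\begin{proof}
Let $s\in\om_n$, with $n$ attached to $m$ by (E2) or (E3). In the triangle of (E2) the map $e\to s$ vanishes, so $s$ is a summand of $d\in\cm_m$. In (E3) the map $s\to X$ vanishes. Hence the $m$-short map $s\to x_k$ vanishes for $k\gg0$, and $s$ is a summand of its fibre.

If $\cm_n=\cp^\perp$, then $\cp\subset{}^\perp\cm_n$. If $\cm_n={}^\perp\cp$, then $\cp\subset\cv\cap\cm_n^\perp$. In both cases $\om_n=\cm_n$.
\end{proof}

Involutivity supplies coapproximations, and we have to turn them into approximations. The following lemma does this up to closure.

\begin{lemma}\label{weak}
Assume that $\Psi$ is a fully faithful functor $\cs\to\cu$. Let $\ph:s\to X$ be an $(n+1)$-coapproximation, with $s\in\cs$, and let $x_*$ be a presentation of $X$. Then for $k\gg0$ the cone of the lift $f:s\to x_k$ lies in $\om_n$.
\end{lemma}

\begin{proof}
For $k\gg0$ the map $\psi:x_k\to X$ is an $(n+1)$-approximation. Let $t\in\cs\cap{}^\perp\cm_{n+1}$ and $Z\in\cv\cap\cm_{n+1}^\perp$. The functors $\Hom(t,-)$ and $\Hom(-,Z)$ invert $\psi$ by Lemma~\ref{approx}. They invert $\ph$ by Lemma~\ref{coapprox}, \eqref{perp} and the full faithfulness of $\Psi$. Hence they invert $f$.

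If $t\in{}^\perp\cm_n$ and $Z\in\cm_n^\perp$, the above applies to $t,\Tm t,Z,\Tm Z$. The long exact sequences then show that the cone of $f$ lies in $\om_n$.
\end{proof}

The balls need not be closed under direct summands. The next lemma deals with this by altering a presentation.

\begin{lemma}\label{strict}
Assume that $\Psi$ is a fully faithful functor $\cs\to\cu$, and that
\begin{enumerate}
\item[$(\dagger)$] for every $m$ there is an $n$ such that, if $s\to X$ is an $n$-coapproximation with $s\in\cs$, and $x_*$ is any presentation of $X$, then the cone of $s\to x_k$ lies in $\smd\cm_m$ for $k\gg0$.
\end{enumerate}
Then the metric is adequate.
\end{lemma}

\begin{proof}
Write $\sim_m$ for the equivalence relation on objects of $\cs$ generated by the $m$-short morphisms. It is compatible with direct sums, and $a\sim_{m+1}b$ implies $\T a\sim_m\T b$. By Lemma~\ref{short}(ii), $\cm_m$ is a union of equivalence classes. By the octahedral axiom, if $x\to x'$ is $m$-short, then the cones of any map $s\to x$ and of the composite $s\to x'$ are $\sim_m$-equivalent.

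Fix $s\in\cs$ and a tower $g_*$ presenting $\Psi(s)$. Passing to a subsequence, we may assume that the cone $C_j$ of $g_{j+1}\to g_j$ lies in $\cn_{j+1}$, and that the conclusion of $(\dagger)$ holds for $s\to g_j$ with $m=j$.

We choose presentations $x^j_*$ of the $g_j$ inductively. Given $x^j_*$, present $C_j$ by a sequence in $\cm_{j+1}$ and apply Reminder~\ref{facts}(i) to $g_j\to C_j$. By Reminder~\ref{facts}(ii) the fibres form a presentation $x^{j+1}_*$ of $g_{j+1}$, and $g_{j+1}\to g_j$ is the colimit of $j$-short maps from $x^{j+1}_*$ to a subsequence of $x^j_*$.

Let $e^j_k$ be the cone of $s\to x^j_k$. For $k\gg0$ these objects lie in $\smd\cm_j$ and are all $\sim_j$-equivalent. Let $z_j$ be one of them. Our choice of presentations gives $z_{j+1}\sim_jz_j$. For $j,k>m$ we have $z_j\oplus\T z_k\sim_mz_j\oplus\T z_j$, and so Lemma~\ref{short}(iv) gives
\begin{equation}\label{zz}
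z_j\oplus\T z_k\in\cm_m\qquad\text{for all }j,k>m .
\end{equation}

Make $\T z_*$ into a sequence with all maps zero. The cone of $\T z_j\to\T z_k$ is $\T(z_k\oplus\T z_j)$, so this sequence is Cauchy by \eqref{zz}. Its colimit vanishes. Hence $x^j_*\oplus\T z_*$ is another presentation of $g_j$. Take $j=m+2$. For $k\gg0$ the cone of $s\to x^j_k\oplus\T z_k$ is
\[
e^j_k\oplus\T z_k\ \sim_{m+1}\ z_j\oplus\T z_k\ \in\ \cm_{m+1}.
\]
Thus $s\to g_{m+2}$ is an $m$-approximation, which proves (A).

Lemma~\ref{tower} now gives $\Psi(\cm_n)\subset\hm_n$. Since $\cu$ satisfies (E1) and $\Psi$ is faithful, $\cs$ satisfies (E1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If (i) holds, the metric is almost involutive by Theorem~\ref{thmA}, and continuous by the last assertion of Lemma~\ref{tower}.

Assume (ii). Let $s\to X$ be an $m$-coapproximation and $x_*$ a presentation of $X$. For $k\gg0$ the map $x_k\to X$ is an $(m+1)$-coapproximation, so $\Psi s\to\Psi x_k$ is $m$-short by Lemma~\ref{coapprox}(iii). If $e$ is the cone of $s\to x_k$, then $\Psi e\in\hm_m$, and almost involutivity gives $e\in\smd\cm_m$. Thus $(\dagger)$ holds. The metric is adequate by Lemma~\ref{strict}, and then pro-complete by Theorem~\ref{thmA}(iii).

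If the metric is closed and almost involutive, then $(\dagger)$ follows instead from Lemma~\ref{weak}, and we conclude in the same way. This proves (a). Very good metrics are closed by Lemma~\ref{closed}, so (b) follows from (a) and Theorem~\ref{thmA}(iii).
\end{proof}

\begin{remark}\label{closure}
Lemmas~\ref{weak} and \ref{strict} prove a little more: a closed metric is adequate as soon as $\Psi$ is a fully faithful functor $\cs\to\cs^{\vee\vee}$.

They also say something about an arbitrary almost involutive metric. It satisfies (E1), because $\cu$ does. The $\om_n$ form a good metric with $\cm_n\subset\om_n$ and ${}^\perp\om_n={}^\perp\cm_n$, whose completion contains $\cv$. By Lemma~\ref{weak}, this coarser metric is always adequate.
\end{remark}

\section{Examples of adequate metrics}\label{S6}

Let $\ct$ be weakly approximable, with a compact generator $G$ and a $t$-structure in the preferred equivalence class; see \cite{N24}. Put $\cs=\ct^c$ and $\cm_n=\ct^c\cap\ct^{\leq-n}$.

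\begin{reminder}\label{wa-facts}
We have $\fs(\cs)=\ct^b_c$ by \cite[Example~4.2]{N18}. The metric is very good, and it is excellent if $\ct$ is coherent; see \cite[Example~2.3]{N25}, where coherence is used only for (E3). Each $X\in\ct^b_c$ has a presentation such that the cone of $x_k\to X$ lies in $\ct^{\leq-k}$, by \cite[Lemma~8.5]{N24}. It follows that $\cn_n=\ct^b_c\cap\ct^{\leq-n}$.

Since the balls are closed under summands, \cite[Corollary~1.19]{N25} says that the type of a morphism may be computed in any presentation. Using the one above, we see that an $m$-approximation has its cone in $\ct^{\leq-m}$, and that a map $s\to X$ with cone in $\ct^{\leq-m-1}$ is an $m$-approximation.
\end{reminder}

\begin{prop}\label{wa}
The following are equivalent.
\be
\item The metric on $\ct^c$ is involutive.
\item The metric on $\ct^c$ is almost involutive.
\item For every $m$ there is a map $G\to X$, with $X\in\ct^b_c$, whose cone lies in $\ct^{\leq-m}$.
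\ee
\end{prop}

\begin{proof}
Conditions (i) and (ii) are equivalent because $\ct^c$ and its balls are idempotent complete. Let $\cp\subset\ct^c$ consist of the objects with the property required of $G$ in (iii). By Theorem~\ref{thmB}(b) and Reminder~\ref{wa-facts}, (ii) is equivalent to $\cp=\ct^c$. It suffices to show that $\cp$ is thick. It is clearly closed under shifts.

Let $a\to b$ be a morphism in $\cp$. Choose $b\to B$ with cone in $\ct^{\leq-m}$, where $B\in\ct^b_c$, and then $n\geq m$ with $B\in\ct^{\geq-n}$. Choose $a\to A$ with $A\in\ct^b_c$ and cone in $\ct^{\leq-n-2}$. Then $a\to B$ factors through $A$. The $3\times3$ lemma gives a map from the cone of $a\to b$ to the cone of $A\to B$, whose own cone lies in $\ct^{\leq-m}$. So $\cp$ is triangulated.

If $s$ is a summand of an object of $\cp$, then $s\oplus\T s\in\cp$, as in Lemma~\ref{short}(iv). Taking further cones gives $s\oplus\T^{2k+1}s\in\cp$ for all $k\geq0$. For $k\gg0$ the inclusion $s\to s\oplus\T^{2k+1}s$ has its cone in $\ct^{\leq-m}$. Hence $s\in\cp$.
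\end{proof}

Condition (iii) holds when $G\in\ct^b$. This covers the derived category of any ring. It also covers $\D_{\mathbf{qc},Z}(X)$, for $X$ quasicompact and quasiseparated and $Z$ closed with quasicompact complement, which is weakly approximable by \cite[Theorem~3.2(iv)]{N22}.

Next we show that neither of the uniform bounds (E2), (E3) is necessary.

\begin{example}\label{ex-ring}
Let $k$ be a field and $R=k\oplus W$, with $W$ an infinite-dimensional ideal of square zero. Take $\ct=\D(R)$ and $\cs=\ct^c$. Both $\cs$ and $\cs^\vee$ are involutive, by Proposition~\ref{wa} and Theorem~\ref{thmA}(ii). We claim that $\cs$ fails (E3) and $\cs^\vee$ fails (E2).

Let $P$ be a minimal complex of free modules, meaning that $dP\subset WP$. Then $d$ kills $WP$, and therefore:
\begin{enumerate}
\item[$(\ddagger)$] If $P^{i-1}$ has finite rank and $P^i\neq0$, then $H^i(P)$ is infinite-dimensional.
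\end{enumerate}
Fix $0\neq w\in W$, and let $s_n$ be the complex $R\xrightarrow{w}\cdots\xrightarrow{w}R$ in degrees $[-n,0]$. Let $f:s_n\to X$ be a map, where $X\in\ct^b_c$ and $H^{-n}(X)=0$. Represent $X$ by a minimal complex of finitely generated free modules. By $(\ddagger)$ we have $X^{-n}=0$.

If $i<0$ and $f^i(1)\in WX^i$, then $wf^{i+1}(1)=df^i(1)=0$, and so $f^{i+1}(1)\in WX^{i+1}$. By induction $f^0(1)\in WX^0$. Hence $H^0(f)$ kills the nonzero subspace $W/kw\subset H^0(s_n)$.

On the other hand $\T^nR\in\cm_n\subset\cn_n$. Either (E3) for $\cs$ with $m=2$, or (E2) for $\cs^\vee$ with $m=1$, would produce such an $f$ with $H^0(f)$ bijective. This proves the claim.

Finally let $E=\colim s_n\in\fl(\cs)$. An element of $W\setminus kw$ gives a nonzero map $R\to E$, and we have just seen that its composite with any map from $E$ to an object of $\cv$ vanishes. So the functor $E\mapsto\Hom(E,-)|_\cv$ is not faithful on $\fl(\cs)$.
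\end{example}

The last example of the section shows that pro-completeness is not automatic, and that Theorem~\ref{thmA}(ii) does not hold for all good metrics.

\begin{example}
Let $\cs$ have a bounded $t$-structure, and put $\cm_n=\cs^{\leq-n}$. Then $\fs(\cs)=\cs$ and $\cn_n=\cm_n$; compare Cummings and Gratz \cite{CG}. Indeed, $\cs\subset\fs(\cs)$ by boundedness. If $X\in\cv\cap\cm_n^\perp$, choose an $(n+1)$-approximation $x\to X$. By Lemma~\ref{approx}(ii), $X$ and $x^{\geq-n}$ corepresent the same functor on $\cv\cap\cm_{n+1}^\perp$, so they are isomorphic. If $X\in\cn_n$, its identity then factors through $\cm_n$, and $X\in\cm_n$. Such a metric is closed, and identity maps show that it satisfies (A).
\be
\item Let $\ct$ be the derived category of the dg algebra $k[x]$, with $x$ in degree $-2$. It is coherent and weakly approximable. Let $\cs=\ct^b_c$, the modules with finite-dimensional total cohomology. Since $\cs\subset\ct^c$, condition (E1) holds and the metric is adequate. We have $\cs^\vee=(\ct^c)^\vee$, so $\Psi$ is the inclusion $\cs\subset\ct^c=\cs^{\vee\vee}$. The object $k[x]$ is not a summand of an object of $\cs$.

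\item With $R$ as in Example~\ref{ex-ring}, let $\cs\subset\D(R)$ consist of the complexes with finite-dimensional total cohomology. By $(\ddagger)$, applied to a minimal free resolution, $\Hom(g,\T^pk)=0$ implies $g\in\cm_p$ for $g\in\cs$. Let $u\in\cu$ be presented by $g_*$. For each large $p$ we have $\Hom(u,\T^pk)=0$, and hence $g_j\in\cm_p$ for $j\gg0$. It follows that $u=0$. So $\cs^\vee\neq0$ while $\cs^{\vee\vee}=0$, and $\cs^\vee$ is not almost involutive.
\ee
\end{example}

\section{An involutive metric that is not adequate}\label{S7}

This section proves Theorem~\ref{thmC}. The example is self-dual, which makes involutivity easy to check, and the obstruction to adequacy is a parity.

\begin{construction}
Let $\Lambda$ be the category
\[
\alpha_1\to\alpha_2\to\alpha_3\to\cdots\ \rightrightarrows\ \cdots\to\beta_3\to\beta_2\to\beta_1 .
\]
For $i\leq j$ there is one morphism $\alpha_i\to\alpha_j$ and one morphism $\beta_j\to\beta_i$. For all $i,j$ there are two morphisms $\alpha_i\to\beta_j$, labelled $1$ and $2$, and composition preserves labels. There are no others. We say that $\alpha_i$ and $\beta_i$ have \emph{level} $i$.

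Let $\ct$ be the derived category of functors $\Lambda\to\ab$. Let $\ct_f\subset\ct$ consist of the objects all of whose values are perfect complexes of abelian groups.

Restriction to the levels $\leq n$ has a left and a right adjoint, given by Kan extension. Let $\lambda_nX\to X\to\rho_nX$ be the counit and unit. Both are isomorphisms in levels $\leq n$, and for $i>n$ we have
\[
\begin{aligned}
\lambda_nX(\alpha_i)&=X(\alpha_n),&\qquad\lambda_nX(\beta_i)&=X(\alpha_n)^{\oplus2},\\
\rho_nX(\alpha_i)&=X(\beta_n)^{\oplus2},&\qquad\rho_nX(\beta_i)&=X(\beta_n).
\end{aligned}
\]
All these functors are exact, so the adjunctions pass to derived categories. Define triangulated subcategories
\[
\begin{aligned}
\cs&=\{X\in\ct_f\mid\lambda_nX\to X\text{ is an isomorphism for }n\gg0\},\\
\cv_0&=\{X\in\ct_f\mid X\to\rho_nX\text{ is an isomorphism for }n\gg0\}.
\end{aligned}
\]
The levels $\leq n$ form a finite directed category. Hence $\cs$ lies in the thick subcategory generated by the representable functors. In particular $\cs\subset\ct^c$, and $\Hom(Y,X)$ is finitely generated for $Y\in\cs$ and $X\in\ct_f$.

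The functor $F(X)=\qq\otimes\colim X(\alpha_i)$, from $\ct$ to $\D(\qq)$, is triangulated and preserves coproducts. Let $\ct_n\subset\ct$ consist of the objects $X$ that are acyclic in levels $\leq n$ and satisfy $F(X)=0$. We give $\cs$ the good metric $\cm_n=\cs\cap\ct_n$.
\end{construction}

\begin{lemma}\label{compute}
Under the equivalence of Reminder~\textup{\ref{facts}(iii)}, we have $\fs(\cs)=\cv_0$ and $\cn_n=\cv_0\cap\ct_n$.
\end{lemma}

\begin{proof}
Let $X\in\cv_0$. It is the homotopy colimit of the sequence $\lambda_lX$, which lies in $\cs$. The map $\lambda_lX\to X$ is an isomorphism in levels $\leq l$, and $F$ inverts it for $l\gg0$. Hence the sequence is Cauchy, and it eventually lies in $\cm_n$ if $X\in\ct_n$. By adjunction $\rho_lX\in\cm_l^\perp$. Thus $\cv_0\subset\fs(\cs)$ and $\cv_0\cap\ct_n\subset\cn_n$. Also $\cn_n\subset\ct_n$, since $\ct_n$ is closed under homotopy colimits.

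Conversely, let $X\in\cm_n^\perp$ be the homotopy colimit of a Cauchy sequence. The sequence stabilizes in each level, so $X\in\ct_f$. Let $Y\in\cs$ be acyclic in levels $\leq n$. For every prime $p$, the cone of multiplication by $p$ on $Y$ lies in $\cm_n$, as do its shifts. So every prime acts bijectively on the finitely generated group $\Hom(Y,X)$, and this group vanishes.

By adjunction $\Hom(Y,\rho_nX)=0$ as well. Hence $\Hom(Y,Z)=0$ for all such $Y$, where $Z$ is the fibre of $X\to\rho_nX$. But $Z\in\ct_f$ is acyclic in levels $\leq n$, so we may take $Y=\lambda_lZ$ with $l\geq n$. The map $\lambda_lZ\to Z$ therefore vanishes, although it is an isomorphism in levels $\leq l$. Thus $Z=0$ and $X\in\cv_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\sigma$ be the anti-automorphism of $\Lambda$ that exchanges $\alpha_i$ with $\beta_i$ and preserves labels. The formula
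\[
X^*=\mathbf R\!\Hom_\zz(X\circ\sigma,\zz)
\]
defines a triangulated duality of $\ct_f$. It exchanges $\lambda_n$ with $\rho_n$, and hence $\cs$ with $\cv_0$. For $X\in\cv_0$ and $i\gg0$ we have
\begin{equation}\label{parity}
F(X)\cong\qq\otimes X(\beta_i)^{\oplus2},\qquad F(X^*)\cong\mathbf R\!\Hom_\zz\big(X(\beta_i),\qq\big).
\end{equation}
So $F(X)=0$ if and only if $F(X^*)=0$. By Lemma~\ref{compute}, the duality is an equivalence $\cs^\vee=\cv_0\op\to\cs$ that matches the balls.

It therefore identifies $\cs^{\vee\vee}$ with $\fs(\cs)\op=\cv_0\op$, together with the metrics. Since $\Hom(s,X)=\Hom(X^*,s^*)$, this identification turns $\Psi$ into the functor $s\mapsto s^*$. That functor is an equivalence $\cs\to\cv_0\op$ matching the balls. Hence the metric is involutive.

Now let $s=\zz\Lambda(\alpha_1,-)\in\cs$, so that $F(s)=\qq$. Suppose $s\to X$ is a $1$-approximation with $X\in\fs(\cs)$. The functor $F$ vanishes on $\cm_1$ and preserves homotopy colimits, so $F(s)\cong F(X)$. But by \eqref{parity} the total cohomology of $F(X)$ has even dimension. This contradiction shows that (A) fails.
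\end{proof}

\end{document}
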